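\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Mdel}{\mathcal M^\delta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inj}{\operatorname{inj}}

\begin{document}

\title[Nikodym maximal functions in curved space]
{Short proofs of the bounds and negative results for Nikodym maximal
functions in curved space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1997 Minicozzi and Sogge \cite{MS} studied how much of the Euclidean
theory of the Nikodym maximal function survives on a complete Riemannian
manifold $(M^n,g)$. Let $r=\min\{1,(\inj M^n)/2\}$, which is assumed to
be positive, and let $T^\delta_\gamma$ be the open $\delta$-neighborhood
of a geodesic $\gamma$. The operator in question is
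\begin{equation}\label{def}
\Mdel f(x)=\sup_{\gamma\ni x,\ |\gamma|=r}\
|T^\delta_\gamma|^{-1}\int_{T^\delta_\gamma}|f(y)|\,dy,
\qquad 0<\delta\le1,
\end{equation}
and the problem is to find the $p\in[1,n]$ for which
\begin{equation}\label{conj}
\|\Mdel f\|_{L^q(K)}\le C_\varepsilon\,\delta^{1-n/p-\varepsilon}\|f\|_p,
\qquad q=(n-1)p',\quad \varepsilon>0,
\end{equation}
when $f$ is supported in the compact set $K$. Here $p'=p/(p-1)$.

In $\R^n$ the range $p\le(n+1)/2$ goes back to Drury \cite{D1} and to
Christ, Duoandikoetxea and Rubio de Francia \cite{CDF}. After work of
Bourgain \cite{B}, it was enlarged to $p\le(n+2)/2$ by Wolff \cite{W}.
The theorem of Minicozzi and Sogge is that \eqref{conj} holds on every
manifold for $p\le(n+1)/2$, and that it fails for all $p>[(n+2)/2]$ for
certain small perturbations of the Euclidean metric, where $[\,\cdot\,]$
is the integer part. For odd $n$ the two exponents agree. In this paper we
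shall give short proofs of both halves, and we shall obtain the first with
$\varepsilon=0$.

The positive half is proved in \cite[\S5]{MS} by Bourgain's bush
argument. One localizes to nearly vertical geodesics in special
coordinates, restricts to a hypersurface, and reduces to characteristic
functions. One then discretizes a level set, finds a point of high
multiplicity, and separates the tubes through it by means of a quoted
lemma on the spreading of geodesics. Interpolation finishes the proof, at
the cost of the $\varepsilon$ at the endpoint. Wisewell \cite{Wi} also
uses the bush argument for the corresponding bound for Kakeya sets of
curves.

We shall need none of these steps. By H\"older's inequality, the $q$-th
power of the average of $f\ge0$ over a tube is controlled by the integral
of $f(y)^pf(z)^p\dist(y,z)^{n-1}$ over pairs of points of the tube. On the
other hand, the tubes containing a given pair sweep out a set of volume
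$O((\delta/\dist(y,z))^{n-1})$. When we integrate in $x$ the powers of the
distance cancel, and the strong-type estimate results for all the
exponents at once.

The ingredients have a history. Counting pairs of points is a familiar way
to see the dimension bound $(n+1)/2$ (see \cite{KT}, \cite{Wi}). The
weight $\dist(y,z)^{n-1}$ is the one in the Blaschke--Petkantschin formula
for lines, a version of which Drury \cite{D2} used for $k$-plane
transforms. Gressman \cite{G} derives bounds for general averaging
operators from lower bounds for multiple integrals of this kind. For
Lebesgue measure on $\R$, our Lemma \ref{holder} is the reverse
Hardy--Littlewood--Sobolev inequality of \cite{CDDFH}, whose conformal
case is in \cite{DZ}. Its proof is the usual proof of the Carlson--Levin
inequality, as given in \cite{CDDFH}, followed by an average. We have not
seen these ideas combined to prove \eqref{conj}. No result from the papers
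just mentioned will be assumed.

For the negative half we keep the idea of \cite{MS}, and indeed the same
type of curves: a space-filling family of geodesics is made to focus into
a plane of dimension $[(n+2)/2]$. In \cite{MS}, and in the generalization
by Sogge, Xi and Xu \cite{SXX}, the geodesics are found from Hamilton's
equations and the two parities of $n$ are treated separately. We complete
a square in the metric, which turns the curves into horizontal lifts of
straight lines under a Riemannian submersion. They are then minimizing by
inspection, and one computation covers all dimensions and both smooth and
analytic metrics. In the last section the same metrics give the negative
results of \cite{MS} for oscillatory integrals.

Throughout, $C$ and $c$ are positive constants which may depend on the
manifold, on $K$ and on the exponents, but not on $\delta$ or on the
geodesic.

\section{Negative results for maximal functions in all dimensions
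$n\ge3$}

Put $m=[(n-1)/2]$, so that $n-m=[(n+2)/2]$, and write points of $\R^n$ as
$(t,u,v)\in\R\times\R^{n-1-m}\times\R^m$. Since $m\le n-1-m$, we may
identify $\R^m$ with the span of the first $m$ coordinate vectors of
$\R^{n-1-m}$. Let $\bar u$ be the projection of $u$ onto this span. Our
metrics are
\begin{equation}\label{metric}
g=dt^2+|du|^2+|dv-\beta'(t)\,d\bar u|^2,
\end{equation}
with $\beta$ smooth and periodic. Such a metric descends to a torus. It is
therefore complete, has positive injectivity radius, and is comparable to
the Euclidean metric. Its volume element is Lebesgue measure.

\begin{lemma}\label{geod}
For $w\in\R^{n-1-m}$ and $\theta\in\R^m$ set
$$
\gamma_{w,\theta}(t)=(t,\ w+t\theta,\ \beta(t)\theta),\qquad
\ell_\theta(t,u,v)=\frac{t+\theta\cdot u}{\sqrt{1+|\theta|^2}}.
$$
Then $\gamma_{w,\theta}$ is a globally minimizing geodesic of speed
$\sqrt{1+|\theta|^2}$, and
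\begin{equation}\label{calib}
\dist(x,y)\ge\ell_\theta(y)-\ell_\theta(x),\qquad x,y\in\R^n,
\end{equation}
with equality if $x=\gamma_{w,\theta}(t)$, $y=\gamma_{w,\theta}(t')$ and
$t\le t'$.
\end{lemma}

\begin{proof}
Since $g\ge dt^2+|du|^2$, we have \eqref{calib}. The last term of
\eqref{metric} vanishes along $\gamma_{w,\theta}$. So this curve has speed
$\sqrt{1+|\theta|^2}$, which is also the rate at which $\ell_\theta$
increases along it.
\end{proof}

Fix $0<\eta\le1$ and $N\in\{1,2,\dots,\infty\}$. If $N$ is finite, take
$\beta(t)=\eta\sin^Nt$, so that $g$ is real analytic. If $N=\infty$, take
$\beta(t)=\eta e^{-1/\sin t}$ where $\sin t>0$ and $\beta(t)=0$ elsewhere,
and read $1/N$ as $0$. In either case $g$ tends to the Euclidean metric in
$C^\infty$ as $\eta\to0$.

We use two properties of $\beta$. First, $\beta>0$ on $(0,\pi)$, and so
\begin{equation}\label{fill}
(w,\theta)\mapsto(w+t\theta,\beta(t)\theta)
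\ \text{ is a linear isomorphism of $\R^{n-1}$ if $0<t<\pi$.}
\end{equation}
Thus our geodesics fill the region $0<t<\pi$. Second,
$|\beta(t)|\le\delta$ for $-\delta^{1/N}\le t\le0$, so there they crowd
near the plane $v=0$. To quantify this, for an interval $J$ let
$$
\tau_{w,\theta}(J)=\{\gamma_{w,\theta}(t)+(0,\zeta):\
t\in J,\ \zeta\in\R^{n-1},\ |\zeta|<c_0\delta\}.
$$
This set has volume $\approx|J|\delta^{n-1}$, and we fix $c_0\le1$ so
small that it lies in the Riemannian $\delta$-neighborhood of
$\gamma_{w,\theta}(J)$. If $h=\sigma\delta^{1/N}$ with $0<\sigma\le1$
fixed, and if $|w|,|\theta|<1$, then
\begin{equation}\label{slab}
\tau_{w,\theta}((-h,0))\subset E=\{-h<t<0,\ |u|<3,\ |v|<2\delta\},
\qquad |E|\approx h\delta^m.
\end{equation}

Now take $\sigma=r/4$. By \eqref{fill}, the points $\gamma_{w,\theta}(t)$
with $|w|,|\theta|<1$ and $0<t<\sigma$ form a bounded open set $U$,
independent of $\delta$. Each of the arcs
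$\gamma_{w,\theta}([-\sigma,\sigma])$ has length less than $r$. Extending
it to length $r$ and using \eqref{slab}, we get $\Mdel\chi_E\ge ch$ on
$U$. Hence, for every $q\ge1$,
$$
\|\Mdel\chi_E\|_{L^q(U)}\,/\,\|\chi_E\|_p\ge
ch\,(h\delta^m)^{-1/p}\approx\delta^{1/(Np')-m/p}.
$$
Letting $\delta\to0$, we see that if $K$ is a large closed ball then
\eqref{conj} forces
$$
p\le[(n+2)/2]+(p-1)/N.
$$
For $N=\infty$ this rules out every $p>[(n+2)/2]$. Given $p_0>[(n+2)/2]$,
a large finite $N$ gives an analytic metric for which \eqref{conj} fails
whenever $p_0\le p\le n$.

\section{Bounds for maximal functions and the size of Nikodym-type sets}

We now come to the positive half.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge2$, be complete, let $K\subset M^n$ be compact, and
define $\Mdel$ by \eqref{def}. Then for all $f\in L^p(M^n)$ and
$0<\delta\le1$,
\begin{equation}\label{pos}
\|\Mdel f\|_{L^q(K)}\le C\delta^{1-n/p}\|f\|_p,
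\qquad 1\le p\le(n+1)/2,\quad q=(n-1)p'.
\end{equation}
\end{theorem}

We first record what this says about sets. As in \cite{MS}, a relatively
compact set $\Pi$ is of \emph{Nikodym type} if the geodesics of length at
most $r$ which meet $\Pi$ in positive length cover a set $\Pi^*$ of
positive measure.

\begin{corollary}
The $\delta$-neighborhood of a Nikodym-type set satisfies
$|\Pi^\delta|\ge c_\Pi\,\delta^{(n-1)/2}$ for small $\delta$. In
particular, $\Pi$ has Minkowski dimension at least $(n+1)/2$.
\end{corollary}

Indeed, if $\Pi\cap\gamma$ has length $L$ then
$|\Pi^\delta\cap T^\delta_\gamma|\ge cL\delta^{n-1}$. So
$\liminf_{\delta\to0}\Mdel\chi_{\Pi^\delta}>0$ on $\Pi^*$, and the
corollary follows from Fatou's lemma and \eqref{pos} with $p=(n+1)/2$. It
is sharp for odd $n$, since for the metric of \S2 with $N=\infty$ the set
$\{|t|\le1,\ |u|\le2,\ v=0\}$ is of Nikodym type.

\medskip

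The proof of the theorem rests on two lemmas. The first will be applied to
the normalized volume of a single tube. We write $B(y,\rho)$ for the open
geodesic ball.

\begin{lemma}\label{holder}
Let $\mu$ be a compactly supported measure on $M^n$ such that
$\mu(B(y,\rho))\le C_0\rho$ for all $y$ and all $\rho>0$. Let $1<p<n$,
$q=(n-1)p'$ and $s=q/p=(n-1)/(p-1)$. If $f\ge0$ and $A=\int f^p\,d\mu$ is
positive and finite, then
$$
\Bigl(\int f\,d\mu\Bigr)^q\le
CA^{s-2}\iint f(y)^pf(z)^p\dist(y,z)^{n-1}\,d\mu(y)\,d\mu(z),
$$
where $C$ depends only on $C_0$, $n$ and $p$.
\end{lemma}

\begin{proof}
Fix $y$ and put $I(y)=\int f(z)^p\dist(y,z)^{n-1}d\mu(z)$. This is finite,
and it is positive because $\mu$ has no atoms. Since $s>1$, summing over
dyadic shells gives
$$
\int_{\dist(y,z)\ge\rho}\dist(y,z)^{-s}\,d\mu(z)\le C\rho^{1-s}.
$$
H\"older's inequality, on $B(y,\rho)$ and on its complement, therefore
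yields
$$
\Bigl(\int f\,d\mu\Bigr)^p\le C\rho^{p-1}A+C\rho^{p-n}I(y).
$$
Choose $\rho^{n-1}=I(y)/A$, which makes the two terms equal, and raise
both sides to the power $s$. The result is
$(\int f\,d\mu)^q\le CA^{s-1}I(y)$. Now average this against the
probability measure $A^{-1}f(y)^p\,d\mu(y)$.
\end{proof}

The second lemma is a quantitative form of the fact that two points
determine a geodesic. Let $\Gamma(y,z)$ be the set of $x\in K$ lying on
some geodesic $\gamma$ of length $r$ with $y,z\in T^\delta_\gamma$. This
is an open condition on $(x,y,z)\in K\times M^n\times M^n$.

\begin{lemma}\label{twopoint}
For all $y,z\in M^n$ and $0<\delta\le1$,
$$
|\Gamma(y,z)|\,\dist(y,z)^{n-1}\le C\delta^{n-1}.
$$
\end{lemma}

\begin{proof}
We may assume that $y\ne z$ and that $\Gamma(y,z)$ is not empty. Then the
left side is at most $3^{n-1}|K|$, so we may also assume that
$\delta\le r/4$. Since $3r/2<\inj M^n$, the bivector
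$$
W(x,y,z)=\exp_y^{-1}x\wedge\exp_y^{-1}z\in\Lambda^2T_yM^n
$$
depends smoothly on $(x,y,z)$ near the compact set
$$
Q=\{(x,y,z):\ x\in K,\ \dist(x,y)\le3r/2,\ \dist(y,z)\le3r/2\}.
$$
Its covariant derivative is therefore bounded on $Q$.

Given $x\in\Gamma(y,z)$, choose $\gamma$ as in the definition, and points
$y',z'\in\gamma$ within $\delta$ of $y$ and $z$ respectively. Then
$W(x,y',z')=0$, because both factors are tangent to $\gamma$. If we move
$y'$ to $y$ and $z'$ to $z$ along shortest paths, the triple stays in $Q$
and travels a distance at most $2\delta$. Hence $|W(x,y,z)|\le C\delta$.

As $|\exp_y^{-1}z|=\dist(y,z)$, this says that $\exp_y^{-1}x$ is within
$C\delta/\dist(y,z)$ of the line spanned by $\exp_y^{-1}z$. The vectors of
length at most $3r/2$ with this property form a set of volume
$O((\delta/\dist(y,z))^{n-1})$. By compactness the Jacobian of $\exp_y$ is
uniformly bounded on this set, and the lemma follows.
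\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\gamma$ has length $r$ and meets $K$, then
\begin{equation}\label{vol}
|T^\delta_\gamma|\approx\delta^{n-1},\qquad
|T^\delta_\gamma\cap B(y,\rho)|\le C\rho\,\delta^{n-1}.
\end{equation}
To see this, recall that $\gamma$ is minimizing, and mark points at
spacing $\delta$ along it. The balls of radius $\delta/2$ about these
points are disjoint and lie in the tube. The balls of radius $2\delta$
cover the tube, and if $\rho\ge\delta$ only $O(\rho/\delta)$ of them meet
$B(y,\rho)$. If $\rho<\delta$, a ball of radius $\rho$ which meets the
tube has volume $O(\rho^n)$, which suffices.

The case $p=1$, $q=\infty$ is immediate from \eqref{vol}. So let
$1<p\le(n+1)/2$, and note that the upper bound on $p$ says exactly that
$s\ge2$. Suppose that $f\ge0$ and $\|f\|_p=1$. For each tube on which the
average of $f$ is not zero, we apply Lemma \ref{holder} with
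$d\mu=\delta^{1-n}\chi_{T^\delta_\gamma}\,dy$. Since $A\le\delta^{1-n}$
and $s\ge2$, we obtain, for $x\in K$,
$$
(\Mdel f(x))^q\le C\delta^{(1-n)s}
\iint\chi_{\Gamma(y,z)}(x)\,f(y)^pf(z)^p\dist(y,z)^{n-1}\,dy\,dz.
$$
Integrating in $x$ and using Lemma \ref{twopoint} gives
$$
\int_K(\Mdel f)^q\,dx\le C\delta^{(1-n)(s-1)}=C\delta^{q(1-n/p)},
$$
which is \eqref{pos}.
\end{proof}

\section{Negative results for oscillatory integrals in all dimensions
$n\ge3$}

We return to the metrics of \S2 and consider
$$
S_\lambda f(x)=\int e^{i\lambda\dist(x,y)}a(x,y)f(y)\,dy.
$$
Here $0\le a\in C_0^\infty(\R^n\times\R^n)$ vanishes near the diagonal,
and $a(0,y_0)>0$, where $y_0=(1,0,0)$. We shall show that if
$2\le q<\infty$ and
\begin{equation}\label{osc}
\|S_\lambda f\|_q\le C_\varepsilon\lambda^{-n/q+\varepsilon}\|f\|_\infty
\quad\text{for all }\lambda\ge1,\ \varepsilon>0,
\end{equation}
then
\begin{equation}\label{nec}
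q\ge\frac{2(2n-m-1/N)}{2n-m-2}.
\end{equation}
As in \cite{MS}, the method is that of Fefferman \cite{F} and Bourgain
\cite{B}. By working in $L^2(E)$ we avoid the adjoint operator,
vector-valued inequalities, and any count of overlapping tubes.

By Lemma \ref{geod} the $t$-axis is globally minimizing. So $y_0$ is not a
cut point of $0$, and the distance is smooth near $(0,y_0)$. Fix
$0<\sigma<1/2$ so small that the distance is smooth, and $a$ is positive,
near the convex set $\{|x|\le6\sigma,\ |y-y_0|\le6\sigma\}$. Let
$\delta=c_1\lambda^{-1/2}$, with $c_1$ small and $\lambda$ large, and let
$h$ and $E$ be as in \eqref{slab}. Choose $\approx\delta^{1-n}$ points
$(w_j,\theta_j)$ which are $C_1\delta$-separated and satisfy
$|w_j|,|\theta_j|<\sigma$. Put
$$
X_j=\tau_{w_j,\theta_j}((-h,0)),\qquad
Y_j=\tau_{w_j,\theta_j}((1-\sigma,1+\sigma)),\qquad
f_j=e^{-i\lambda\ell_{\theta_j}}\chi_{Y_j}.
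$$
Each $X_j\times Y_j$ lies in the above convex set. The $X_j$ lie in $E$,
and by \eqref{fill} the $Y_j$ are disjoint if $C_1$ is large.

By Lemma \ref{geod}, the function
$$
\psi_j(x,y)=\dist(x,y)-\ell_{\theta_j}(y)+\ell_{\theta_j}(x)
$$
is nonnegative, and it vanishes when $x$ and $y$ are on the central curves
of $X_j$ and $Y_j$. Its gradient must then vanish at such points too. Its
second derivatives are those of the distance, so
$0\le\psi_j\le C\delta^2$ on $X_j\times Y_j$. If $c_1$ is small we thus
have $0\le\lambda\psi_j\le1$ there, and
$$
|S_\lambda f_j(x)|=\Bigl|\int_{Y_j}e^{i\lambda\psi_j(x,y)}a(x,y)\,dy\Bigr|
\ge c\delta^{n-1},\qquad x\in X_j.
$$

Averaging over all choices of signs, we find $f=\sum\pm f_j$ with
$\|f\|_\infty=1$ and
$$
\|S_\lambda f\|_{L^2(E)}^2\ge\sum_j\|S_\lambda f_j\|_{L^2(E)}^2
\ge c\delta^{2(n-1)}\sum_j|X_j|\approx h\delta^{2(n-1)}.
$$
H\"older's inequality and \eqref{slab} now give
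$$
\|S_\lambda f\|_q\ge|E|^{1/q-1/2}\|S_\lambda f\|_{L^2(E)}
\ge c\delta^{\,n-1-m/2+(m+1/N)/q}.
$$
If \eqref{osc} holds, the last exponent must be at least $2n/q$, and this
is \eqref{nec}.

For $N=\infty$ we recover the necessary conditions of \cite{MS},
$$
q\ge\frac{2(3n+1)}{3(n-1)}\quad(n\text{ odd}),\qquad
q\ge\frac{2(3n+2)}{3n-2}\quad(n\text{ even}),
$$
and any smaller $q\ge2$ is ruled out by an analytic metric if $N$ is
finite and large. These thresholds are now known to be sharp, by the work
of Guth, Hickman and Iliopoulou \cite{GHI}.

\end{document}
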